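# Typical pure nonequilibrium steady states of infinite quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monnai and Yuasa showed that a random pure state of two large reservoirs reproduces a nonequilibrium steady state (NESS). A NESS requires infinite reservoirs, however, and in that limit their random state turns into the mixed ensemble. We construct typical states that remain pure on the infinite system. For interacting lattice reservoirs in any dimension and in any single phase at positive temperature, we give an explicit sampling from Haar-random vectors on concentric shells. Its mean is exactly the thermal state. Its fluctuations can be made arbitrarily small, and they vanish at long times whenever the NESS attracts local perturbations. A second sampling, for general spin and fermion systems, makes every sampled state converge to the NESS on all observables, with no assumption on the relaxation rate. We also show that a mixed state admits typicality exactly when it is a factor state not of type I.

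## Introduction

A pure state drawn at random from an energy shell gives nearly the same expectation values as the microcanonical ensemble [1,2], and the agreement persists under time evolution [3]. Monnai and Yuasa [4] carried this typicality over to NESSs. They draw a vector from a product of two energy shells, apply the Møller operator, and bound the variance of an expectation value by the inverse dimension of the product. They later included a small system between the reservoirs [5]. Quasi-steady currents from pure states have since been studied for chaotic baths [6]. Rigorous typicality theorems are available for finite lattices [7] and for ensembles given by general density matrices [8].

These results leave a basic question open. The random state is defined in finite volume, or more generally where the ensemble has a density matrix. The Møller operator and the steady current exist only in infinite volume, where thermal states have no density matrix. In [4] the volume is therefore sent to infinity after the expectation values are computed, and a rigorous algebraic treatment is left for later work. In that limit the random state converges to the mixed ensemble, so no pure state remains. The same loss of purity occurs in a recent extension of Page's bounds to type II algebras [9], which lists the lack of a Haar measure as an obstacle for type III. Pure states of a spin or fermion algebra are known to approximate any state on finitely many observables [10], but this gives no control at long times.

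In this paper, we prove typicality with the infinite-volume limit taken first. The idea is to purify the thermal state with a mirror copy of the system and to measure the copy completely, in a way that reveals almost nothing about any fixed observable. Neither equivalence of ensembles nor weak coupling is used. We also identify what happens at phase coexistence and which observables can be examined at once, two questions raised in [4].

## Typicality for infinite systems

Haar sampling on an energy shell has two relevant properties: its mean is the ensemble, and its fluctuations are small for every fixed bounded observable. Both make sense for an infinite system.

Let the observables form a separable, unital, nuclear C\*-algebra $\mathcal A$. This includes spin lattices and fermions, on a lattice or in the continuum. A state $\omega$ has a GNS representation $(\mathcal H,\pi,\Omega)$, and we put $\mathcal M=\pi(\mathcal A)''$. States given by density matrices on $\mathcal H$ are called *normal*; they are the norm limits of mixtures of local perturbations of $\omega$. The state $\omega$ is a *factor state* if $\mathcal M$ has trivial center, which for a thermal state means a single phase [11]. We call it *diffuse* if $\mathcal M$ is a factor not of type I.

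A *sampling* of $\omega$ is a random pure state $\varphi$ of $\mathcal A$ such that $\mathbb E\,\varphi(A)=\omega(A)$ for all $A$.

To recognize pure states, we define for $0\le a\le1$
$$
m_a(\varphi)=\sup_{0\le\chi\le\varphi}|\chi(a)-\chi(1)\varphi(a)|, \tag{1}
$$
where $\chi$ runs over positive functionals. We use three facts.

* **(P1)** Fix a dense sequence $(a_j)$ in $\{0\le a\le 1\}$. A state is pure if and only if every functional it dominates is a multiple of it, that is, if and only if $m_{a_j}(\varphi)=0$ for all $j$.
* **(P2)** Put $n_b(\varphi)=\sup_{0\le\chi\le\varphi}\chi(b)$ for self-adjoint $b$. The symmetry $\chi\mapsto\varphi-\chi$ gives $m_a(\varphi)=n_{a-\varphi(a)}(\varphi)$. The function $n_b(\varphi)$ is 1-Lipschitz in $b$ and concave in $\varphi$. By weak\* compactness it is upper semicontinuous in $\varphi$, and hence so is $m_a$.
* **(P3)** If $\varphi=\langle\xi,\pi(\cdot)\xi\rangle$, the functionals $0\le\chi\le\varphi$ are exactly $\langle\xi,\pi(\cdot)y\xi\rangle$ with $y\in\pi(\mathcal A)'$ and $0\le y\le1$ [11].

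## Nonequilibrium steady state (NESS)

The reservoirs start in a product $\omega=\omega_L\otimes\omega_R$ of thermal states and evolve under the coupled dynamics $\alpha_t$, a strongly continuous group of automorphisms. The NESS $\omega_+$ is *attracting* if
$$
\lim_{t\to\infty}\omega'(\alpha_t(A))=\omega_+(A)\quad\text{for all }A\in\mathcal A\text{ and all normal states }\omega'. \tag{2}
$$
This is a property of the ensemble, and it is our only dynamical hypothesis.

It holds in the scattering approach [12]. Let $\tau_t$ be the uncoupled dynamics. Suppose that the Møller morphism
$$
\gamma(A)=\lim_{t\to\infty}\tau_{-t}\alpha_t(A) \tag{3}
$$
exists in norm, and that the reservoirs are mixing: $\pi(\tau_t(A))\to\omega(A)1$ weakly as $t\to\pm\infty$. Then (2) holds with $\omega_+=\omega\circ\gamma$, and $\gamma\alpha_t=\tau_t\gamma$. This is known for free fermion junctions [13] and for weakly interacting ones [14]. We speak of *complete scattering* if, moreover, $\gamma$ is an automorphism.

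More generally, we call a bounded norm-continuous path $(A_t)_{t\ge0}$ in $\mathcal A$ a *relaxing family* if $\omega'(A_t)-\omega(A_t)\to0$ for every normal state $\omega'$. Equivalently, $\pi(A_t)-\omega(A_t)1\to0$ weakly. Under (2), every path $\alpha_t(A)$ is a relaxing family.

## Construction of typical pure NESSs

We begin with the explicit construction. Place a spin of dimension $q\ge2$ on each site of $\mathbb Z^d$, or of the half-line $\{0,1,\dots\}$ with $d=1$. Let $\Phi$ be a finite-range interaction with $\|\Phi\|=\sup_x\sum_{X\ni x}\|\Phi(X)\|<\infty$. Translation invariance is not required. Let $\omega$ be a factor KMS state for $\Phi$ at inverse temperature 1. Temperatures and chemical potentials are absorbed into $\Phi$, so this covers any product of single-phase reservoirs.

Let $J$ be the modular conjugation of $\omega$, so that $J\mathcal MJ=\mathcal M'$ is the mirror copy. Define
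$$
(B,A)=\langle\Omega,\pi(A)\,J\pi(B^*)J\,\Omega\rangle .
$$
This form is bilinear, nonnegative on positive arguments, and satisfies $(1,A)=(A,1)=\omega(A)$. For a finite system with Gibbs state $\rho$, it equals $\mathrm{Tr}\,\rho^{1/2}B\rho^{1/2}A$.

Put $c=e^{-4\|\Phi\|-2}$ and fix an integer $\kappa\ge2$ with $\kappa^d\ge4c^{-1}\log q$. For an integer $L\ge1$, let $\Lambda_n$ be the set of sites in $[-L_n,L_n)^d$, where $L_n=\kappa^{n-1}L$, and let $\Lambda_0=\emptyset$. Write $d_n=q^{|\Lambda_n|}$. Choose a unit vector $\psi_n$ on each shell $\Lambda_n\setminus\Lambda_{n-1}$, let $P_n$ project onto $\psi_1\otimes\dots\otimes\psi_n$, and set $P_0=1$. Define
$$
\varphi_n(A)=\frac{(P_n,A)}{\omega(P_n)} . \tag{4}
$$
We draw $(\psi_1,\dots,\psi_n)$ with density $d_n\omega(P_n)$ relative to the product of the Haar measures. These laws are consistent in $n$.

For a finite system, (4) ends with the vector $\rho^{1/2}|\psi_1\cdots\psi_n\rangle$. A single shell gives the thermal pure quantum state [15] with its Scrooge (GAP) weight [16]. The use of product vectors goes back to White [17].

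**Theorem 1.** *For every $L$, the states $\varphi_n$ converge almost surely, in the weak\* topology, to a pure state $\varphi$, which is a sampling of $\omega$. There is a constant $C$, depending only on $q,d,\kappa,\|\Phi\|$ and the range of $\Phi$, such that*
$$
\mathbb E|\varphi(A)-\omega(A)|\le C\|A\|L^{-1/2}\qquad\text{for all }A\in\mathcal A. \tag{5}
$$
*For every relaxing family, $\mathbb E|\varphi(A_t)-\omega(A_t)|\to0$.*

This sampling does not refer to the junction. The bound (5) therefore holds for $\alpha_t(A)$ at every time and every coupling strength. If the sampling may depend on the dynamics, the statistical qualification can be removed altogether.

**Theorem 2.** *Let $\omega$ be any diffuse state of $\mathcal A$. Let $A^{(1)},A^{(2)},\dots$ be relaxing families of contractions, and fix $\varepsilon>0$ and $j_0\in\mathbb N$. There is a sampling of $\omega$, carried by a compact set $S$ of pure states, with the following properties.*

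*(a) For every self-adjoint contraction $A$ and $x>0$,*
$$
\mathrm{Prob}\big(|\varphi(A)-\omega(A)|\ge x\big)\le2e^{-x^2/2\varepsilon^2}.
$$

*(b) Every $\varphi\in S$ satisfies $\varphi(A^{(j)}_t)-\omega(A^{(j)}_t)\to0$ for all $j$. For $j\le j_0$, this difference is at most $\varepsilon$ in modulus at all times.*

*(c) For every relaxing family, listed or not, $\mathbb E|\varphi(A_t)-\omega(A_t)|\to0$.*

The hypothesis on $\omega$ cannot be weakened.

**Theorem 3.** *Suppose that $\omega$ is neither pure nor diffuse. Then there is $v>0$ such that every sampling of $\omega$ satisfies*
$$
\sup_{\|A\|\le1}\mathbb E|\varphi(A)-\omega(A)|^2\ge v .
$$

Thus a mixed state has samplings with arbitrarily small fluctuations if and only if it is diffuse. Theorems 1 and 3 together show that every state in Theorem 1 is diffuse, so Theorem 2 applies to it. For these lattice systems, typicality holds in each phase and fails for a mixture of phases.

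Our main conclusion for transport is the following.

**Corollary.** *Let $\omega$ be diffuse and assume (2). Given $\varepsilon>0$ and a finite set $F$ of contractions, there is a sampling of $\omega$, with property (a), for which every sampled state satisfies*
$$
\lim_{t\to\infty}\varphi(\alpha_t(A))=\omega_+(A)\quad(A\in\mathcal A),\qquad
\sup_{t\ge0}|\varphi(\alpha_t(A))-\omega(\alpha_t(A))|\le\varepsilon\quad(A\in F). \tag{6}
$$
*Under complete scattering, $\varphi_+=\varphi\circ\gamma$ is a sampling of $\omega_+$, and one can also require*
$$
\lim_{t\to\pm\infty}\varphi_+(\alpha_t(A))=\omega_+(A)\quad(A\in\mathcal A),\qquad
\sup_{t\in\mathbb R}|\varphi_+(\alpha_t(A))-\omega_+(A)|\le\varepsilon\quad(A\in F). \tag{7}
$$
*For the sampling of Theorem 1, the limits in (6) and (7) hold in the mean.*

To obtain this, apply Theorem 2 to the families $\alpha_t(A)$ and, for (7), $\tau_{\pm t}(\gamma(A))$. Here $A$ runs first through $F$ and then through a dense sequence in the unit ball. The limits extend to all $A$ by density. The state $\varphi_+$ is the infinite-volume counterpart of the scattered state of [4].

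Three comments are in order before the proofs.

First, current fluctuations are included. Let $I\in\mathcal A$ be a current and put $X_t=t^{-1/2}\int_0^t[\alpha_s(I)-\omega_+(I)]\,ds$. Suppose that $X_t$ has the same limiting distribution in all normal states. Then $u(X_{1+t})$ is a relaxing family for each $u\in C_0(\mathbb R)$. Listing a countable dense set of such $u$ gives that limiting distribution in every sampled state.

Second, the families in (b) must be chosen before the sampling. A pure state $\varphi$ is disjoint from a diffuse $\omega$. By Kaplansky's density theorem, there is thus $0\le A\le1$ with $\varphi(A)>1/2$ and with $\pi(A)$ as small as desired on finitely many given vectors. Finitely many such $A$ serve all states in a compact set $S$ of pure states. List these finite sets with increasing accuracy and interpolate linearly. This gives a relaxing family with $\omega(A_t)\to0$ and $\limsup_t\varphi(A_t)\ge1/2$ for every $\varphi\in S$.

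Third, (7) cannot be improved to exact stationarity. If a sampling of $\omega_+$ consisted of stationary states, its conditional mean on any event of positive probability would be stationary and normal with respect to $\omega_+$. Mixing would force each such mean to equal $\omega_+$. Then $\omega_+$ would be pure, which it is not.

## Typicality of pure NESSs

### Proof of Theorem 1

We first show that most of the weight of $\omega$ is spread thinly over a large box, even conditionally on its exterior. A decoupling estimate then controls both the fluctuations and the purity.

*The thermal state is spread out.* For each finite $\Gamma\supset\Lambda_n$, we claim that the density matrix of $\omega$ on $\Gamma$ obeys
$$
\omega_\Gamma\le\lambda_n\,1_{\Lambda_n}\otimes\sigma+Y,\qquad
\lambda_n=e^{-c|\Lambda_n|/2},\qquad Y\ge0,\qquad \mathrm{Tr}\,Y\le r_n\le C/L_n, \tag{8}
$$
where $\sigma$ is an invertible density matrix on $\Gamma\setminus\Lambda_n$.

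Write $\Lambda=\Lambda_n$ and let $\rho_\Lambda=e^{-H_\Lambda}/Z$ be the Gibbs state with free boundary conditions. Let $E_0$ be the lowest eigenvalue of $H_\Lambda$. Take a ground state and replace each spin, independently with probability $c$, by a maximally mixed one. The energy rises by at most $2\|\Phi\|c|\Lambda|$.

By King's theorem, the minimal output entropy of depolarizing channels is additive [18]. The resulting state therefore has entropy at least $|\Lambda|\frac c2\log\frac1c=(2\|\Phi\|+1)c|\Lambda|$. The Gibbs variational principle gives $\log Z\ge-E_0+c|\Lambda|$, that is,
$$
\|\rho_\Lambda\|\le e^{-c|\Lambda|}.
$$

Let $W$ be the sum of the interaction terms crossing the boundary of $\Lambda$, so that $\|W\|\le C|\Lambda|/L_n$. The Gibbs condition for KMS states says that removing $W$ turns $\omega$ into a faithful product state $\rho_\Lambda\otimes\tilde\omega$, with relative entropy $S(\omega\|\rho_\Lambda\otimes\tilde\omega)\le2\|W\|$ [11, Sec. 6.2].

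Let $\sigma$ be the restriction of $\tilde\omega$ to $\Gamma\setminus\Lambda$. Let $Y$ be the positive part of $\omega_\Gamma-\lambda_n^{-1}\rho_\Lambda\otimes\sigma$, with support projection $\Pi$. Then $\mathrm{Tr}\,\Pi(\rho_\Lambda\otimes\sigma)\le\lambda_n$. Monotonicity of the relative entropy under the measurement $\{\Pi,1-\Pi\}$ gives
$$
\mathrm{Tr}\,Y\le\omega(\Pi)\le\frac{2\|W\|+\log2}{c|\Lambda|/2}=:r_n .
$$
This proves (8).

*Decoupling.* The next lemma is a form of the one-shot decoupling theorem [19], with the smoothing of Datta and Renner [20]. We denote Haar averages by $\mathbb E_H$.

**Lemma 1.** *Let $0\le f\le\lambda\,1\otimes\sigma+Y$ on $\mathbb C^D\otimes\mathbb C^{D'}$, where $\lambda>0$, $Y\ge0$ and $\sigma$ is an invertible density matrix. For a Haar-random unit vector $\psi\in\mathbb C^D$,*
$$
\mathbb E_H\big\|D\langle\psi|f|\psi\rangle-\mathrm{Tr}_{\mathbb C^D}f\big\|_1
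\le\sqrt{\lambda\,\mathrm{Tr}f}+4\sqrt{\mathrm{Tr}f\;\mathrm{Tr}\,Y}.
$$

*Proof.* Write $T(f)$ for the matrix inside the norm. Put $X=\lambda\,1\otimes\sigma$, $G=X^{1/2}(X+Y)^{-1/2}$ and $f'=GfG^*$. Then $\|G\|\le1$, $f'\le X$ and $\mathrm{Tr}f'\le\mathrm{Tr}f$. The Powers–Størmer inequality [21] gives
$$
\|(1-G)f^{1/2}\|_2^2\le\|(X+Y)^{1/2}-X^{1/2}\|_2^2\le\mathrm{Tr}\,Y .
$$
Hence $\|f-f'\|_1\le2\sqrt{\mathrm{Tr}f\,\mathrm{Tr}\,Y}$. Splitting $f-f'$ into positive and negative parts shows that $\mathbb E_H\|T(f-f')\|_1\le2\|f-f'\|_1$.

For any matrix $k$, the fourth Haar moments give
$$
\mathbb E_H\|T(k)\|_2^2=\tfrac{D}{D+1}\big(\|k\|_2^2-\tfrac1D\|\mathrm{Tr}_{\mathbb C^D}k\|_2^2\big)\le\|k\|_2^2 .
$$
Take $k=\sigma^{-1/4}f'\sigma^{-1/4}$. Hölder's inequality gives $\|T(f')\|_1\le\|T(k)\|_2$, and $\|k\|_2^2=\mathrm{Tr}(f'\sigma^{-1/2}f'\sigma^{-1/2})\le\lambda\,\mathrm{Tr}f$. ∎

For $0\le A\le1$, define a functional on the observables outside $\Lambda_n$ by
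$$
F_n^A(y)=d_n\,(P_ny,A),
$$
and let $\|\cdot\|_{(n)}$ be the norm of functionals on those observables.

Fix $\Psi=\psi_1\otimes\dots\otimes\psi_{n-1}$. Let $f$ be the density of $y\mapsto(P_{n-1}y,A)$ on $\Gamma\setminus\Lambda_{n-1}$. By (8),
$$
0\le f\le\langle\Psi|\omega_\Gamma|\Psi\rangle\le\lambda_n1\otimes\sigma+\langle\Psi|Y|\Psi\rangle .
$$
Apply Lemma 1 to $\psi_n$, multiply by $d_{n-1}$, and average over $\Psi$. We have $d_{n-1}\mathbb E_H\mathrm{Tr}f\le1$ and $d_{n-1}\mathbb E_H\mathrm{Tr}\langle\Psi|Y|\Psi\rangle\le r_n$. The Cauchy–Schwarz inequality, followed by monotone convergence in $\Gamma$, yields
$$
\mathbb E_H\|F_n^A-F_{n-1}^A\|_{(n)}\le\theta_n:=\sqrt{\lambda_nd_{n-1}}+4\sqrt{r_n}\le CL_n^{-1/2}. \tag{9}
$$
The last inequality uses $d_{n-1}\le e^{c|\Lambda_n|/4}$, which follows from the choice of $\kappa$.

*Fluctuations.* Under the sampling law, $\varphi_n(A)$ is a bounded martingale starting at $\omega(A)$. By separability, $\varphi_n$ converges almost surely to a state $\varphi$ with mean $\omega$.

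The density of the law is $F_n^1(1)$, and $F_n^A(1)=\varphi_n(A)F_n^1(1)$. For $0\le A\le1$, (9) therefore gives
$$
\mathbb E|\varphi_n(A)-\varphi_{n-1}(A)|=\mathbb E_H\big|F_n^A(1)-\varphi_{n-1}(A)F_n^1(1)\big|\le2\theta_n .
$$
Summing over $n$ and decomposing a general $A$ into four positive parts, we get
$$
\mathbb E|\varphi(A)-\varphi_n(A)|\le C\|A\|L_{n+1}^{-1/2}. \tag{10}
$$
The case $n=0$ is (5).

Each $\varphi_n$ is normal, since $\varphi_n\le\omega/\omega(P_n)$. For a relaxing family, dominated convergence gives $\mathbb E|\varphi_n(A_t)-\omega(A_t)|\to0$ at fixed $n$. Letting $n\to\infty$ in (10) proves the last assertion of the theorem.

*Purity.* The state $\varphi_n$ is represented by the vector $J\pi(P_n)J\Omega$, up to normalization, and $P_n$ has rank one on $\Lambda_n$. By (P3), the functionals below $\varphi_n$ are $(P_ny,\cdot)/\omega(P_n)$, where $0\le y\le1$ lies in the weak closure of the observables outside $\Lambda_n$. Kaplansky's theorem then gives
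$$
\mathbb E\,m_a(\varphi_n)\le\mathbb E_H\|F_n^a-\varphi_n(a)F_n^1\|_{(n)}\le b_n(a)+b_n(1),
$$
where $b_n(A)=\mathbb E_H\|F_n^A-F_n^A(1)\,\omega\|_{(n)}$. For $k<n$, (9) implies
$$
b_n(A)\le2\sum_{j>k}\theta_j+\mathbb E_H\|F_k^A-F_k^A(1)\,\omega\|_{(n)} .
$$

For a factor state of a spin system, every normal positive functional $g$ satisfies $\|g-g(1)\omega\|_{(n)}\to0$ [11, Sec. 2.6]. This applies to $F_k^A$, which is dominated by $d_k\omega$. Letting first $n\to\infty$ and then $k\to\infty$, we conclude that $\mathbb E\,m_a(\varphi_n)\to0$.

The conditional mean of $\varphi$ given $\psi_1,\dots,\psi_n$ is $\varphi_n$. By (P2) and Jensen's inequality for $n_{a-\varphi_n(a)}$,
$$
\mathbb E\,m_a(\varphi)\le\mathbb E\,m_a(\varphi_n)+\mathbb E|\varphi(a)-\varphi_n(a)|\longrightarrow0 .
$$
By (P1), $\varphi$ is almost surely pure. ∎

### Proof of Theorem 2

The theorem follows by iterating one finite measurement.

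**Lemma 2.** *Let $\varphi$ be diffuse and $0<\delta<1$. Let $F$ be a finite subset of $\{0\le a\le1\}$, and take finitely many families of contractions that are relaxing for $\varphi$. There is a finite convex decomposition $\varphi=\sum_sw_s\varphi_s$, with $w_s>0$, such that:*

*(i) $m_a(\varphi_s)\le\delta$ and $|\varphi_s(a)-\varphi(a)|\le\delta$ for all $s$ and all $a\in F$;*

*(ii) $\sum_sw_se^{\lambda(\varphi_s(A)-\varphi(A))}\le e^{\lambda^2\delta^2/2}$ for all real $\lambda$ and all self-adjoint contractions $A$;*

*(iii) $\sup_t|\varphi_s(A_t)-\varphi(A_t)|\le\delta$ for all $s$ and each given family.*

*Proof.* Let $(\pi,\xi)$ be the GNS representation of $\varphi$, and put $\mathcal N=\pi(\mathcal A)'$. Since $\mathcal A$ is separable and nuclear, $\mathcal N$ is an injective factor with separable predual, and it is not of type I.

Every such factor is isomorphic to its tensor product with the hyperfinite II$_1$ factor $\mathcal R$. This follows from the classification of injective factors [22], since tensoring with $\mathcal R$ preserves the type and the flow of weights. We may thus write $\mathcal N=\mathcal N_0\bar\otimes\mathcal R$, where $\mathcal R$ is an infinite chain of qubits with normalized trace $\mathrm{tr}$.

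Let $\mathcal N_n$ be the factor generated by $\mathcal N_0$ and the first $n$ qubits. Let $E_n:\mathcal N\to\mathcal N_n$ apply $\mathrm{tr}$ to the remaining qubits. The functionals fixed by some $E_n$ are dense in the predual, so $\|g-gE_n\|\to0$ for every normal functional $g$. Put
$$
f_A(y)=\langle\xi,\pi(A)y\xi\rangle,\qquad g_a=f_a-\varphi(a)f_1,\qquad\eta=\delta/12 .
$$

*Averaging.* Let $g$ be a normal functional on a factor with $g(1)=0$. Then convex combinations of the functionals $g(u^*\cdot u)$, with $u$ unitary, have arbitrarily small norm. Otherwise the Hahn–Banach theorem would give $x$ with $\mathrm{Re}\,g(u^*xu)\ge1$ for all $u$. But by Dixmier's theorem, the norm-closed convex hull of the $u^*xu$ contains a scalar [23], on which $g$ vanishes.

Averaging preserves $g(1)=0$ and does not increase norms, so successive averages handle finitely many functionals. Choose $n_0$ with $\|g_a-g_aE_{n_0}\|\le\eta$ for $a\in F$, and apply this argument in $\mathcal N_{n_0}$. Approximating the weights by dyadic rationals, we obtain unitaries $u_1,\dots,u_D\in\mathcal N_{n_0}$ with
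$$
\Big\|\frac1D\sum_ig_a(u_i^*\cdot u_i)\Big\|\le2\eta\qquad(a\in F) \tag{11}
$$
on all of $\mathcal N$. Here $D$ is a power of 2, which we may enlarge by repeating the list.

*The measurement.* Choose a power of two $K\ge5D^2/\eta$. Then choose $n\ge n_0$ such that
$$
\|g-gE_n\|\le\min(\eta/D,\,1/K)\qquad\text{for }g=f_1\text{ and }g=g_a,\ a\in F. \tag{12}
$$
Let $e_{ij}$ be $D\times D$ matrix units, with $\sum_ie_{ii}=1$, on the qubits beyond the $n$th. We specify them in the last step. They commute with the $u_i$. With $U=\sum_ie_{ii}u_i$, the operators
$$
v_{ij}=U^*e_{ij}U=e_{ij}u_i^*u_j
$$
are again matrix units. Every rank-one projection $p$ in their span has $E_n(p)=1/D$, so (12) gives
$$
|Df_1(p)-1|\le\eta. \tag{13}
$$

For $s\in\{\pm1\}^D$, define
$$
p_s=\frac1D\sum_{ij}s_is_jv_{ij},\qquad w_s=2^{-D}Df_1(p_s),\qquad\varphi_s(A)=\frac{f_A(p_s)}{f_1(p_s)} .
$$
Each $p_s$ is a rank-one projection in that span, and the uniform average of $Dp_s$ is 1. Hence $\sum_sw_s\varphi_s=\varphi$.

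*Proof of (i).* By (P3), any $0\le\chi\le\varphi_s$ has the form $\chi(A)=f_A(p_syp_s)/f_1(p_s)$ with $y\in\mathcal N$ and $0\le y\le1$. Since $Up_sU^*$ has rank one in the span of the $e_{ij}$, there is a contraction $z\in\mathcal N$, commuting with all $e_{ij}$, such that
$$
p_syp_s=\frac1D\sum_{ij}s_is_j\,u_i^*e_{ij}z\,u_j .
$$
The map $E_n$ is invariant under conjugation by unitaries in the span of the $e_{ij}$. Averaging over them gives $E_n(e_{ij}z)=\delta_{ij}E_n(z)/D$. Therefore
$$
E_n(p_syp_s)=\frac1{D^2}\sum_iu_i^*E_n(z)u_i .
$$
By (11) and (12), $D|g_a(p_syp_s)|\le3\eta$. With (13), this gives $|\chi(a)-\chi(1)\varphi(a)|\le6\eta$. Taking $\chi=\varphi_s$ yields $|\varphi_s(a)-\varphi(a)|\le6\eta$. The two bounds together give $m_a(\varphi_s)\le12\eta=\delta$.

*Proof of (ii).* Put $B=A-\varphi(A)1$ and $M_{ij}=f_B(v_{ij})$. The matrix $M$ is Hermitian and traceless, and
$$
\varphi_s(A)-\varphi(A)=\frac{\sum_{ij}s_is_jM_{ij}}{Df_1(p_s)} . \tag{14}
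$$
Since $|f_B(p)|\le\|B\|f_1(p)$ for projections $p$, (13) gives $\|M\|\le3/D$, and hence $\|M\|_2^2\le9/D$.

For uniform signs, the Hanson–Wright inequality [24] bounds the probability that the numerator in (14) exceeds $x$ in modulus by
$$
2\exp\!\big[-c_1\min\big(x^2/\|M\|_2^2,\;x/\|M\|\big)\big].
$$
Here $c_1,c_2,\dots$ are positive absolute constants. The numerator never exceeds 3 in modulus, so this probability is at most $2e^{-c_1Dx^2/9}$.

By (13), $w_s\le2\cdot2^{-D}$ and the denominator in (14) is at least $1/2$. Under the weights $w_s$, (14) thus has mean zero and tail at most $4e^{-c_2Dx^2}$. Its moment generating function is consequently at most $e^{c_3\lambda^2/D}$. Taking $D\ge2c_3/\delta^2$ proves (ii).

*Proof of (iii).* We now choose the $e_{ij}$. The method adapts the splitting argument of Kadets and Popov for operators into $c_0$ [25]: each $v_{ij}$ is cut into small pieces that are visible in disjoint time intervals.

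On the $\log_2K$ qubits following the $n$th, take orthogonal projections $Q_1,\dots,Q_K$ of trace $1/K$. By (12), $f_1(Q_l)\le2/K$. For each $l$, take matrix units $e_{ij}^{(l)}$ on a block of $\log_2D$ later qubits. Then
$$
e_{ij}=\sum_lQ_le_{ij}^{(l)}
$$
are matrix units, and $v_{ij}=\sum_lz_{ij}^{(l)}$ with $z_{ij}^{(l)}=Q_le_{ij}^{(l)}u_i^*u_j$.

For each given family put $B_t=A_t-\varphi(A_t)1$. Wherever the blocks are placed,
$$
|f_{B_t}(z_{ij}^{(l)})|\le\|B_t\|f_1(Q_l)\le4/K .
$$

We place the blocks successively, starting from $T_0=0$. The functionals $f_{B_t}$ with $t\le T_{l-1}$ form a norm-compact set, so $\|f_{B_t}-f_{B_t}E_k\|\to0$ uniformly on it. If $k\ge n+\log_2K$ and block $l$ lies beyond the $k$th qubit, then $E_k(z^{(l)}_{ij})=0$ for $i\ne j$. We can therefore place block $l$ so that
$$
|f_{B_t}(z_{ij}^{(l)})|\le K^{-2}\qquad(i\ne j) \tag{15}
$$
for all $t\le T_{l-1}$. Because $\pi(B_t)\to0$ weakly, there is $T_l>T_{l-1}$ such that (15) also holds for all $t\ge T_l$.

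At any time, (15) fails for at most one $l$. Hence $|f_{B_t}(v_{ij})|\le5/K\le\eta/D^2$ for $i\ne j$. Formula (14) holds for $A_t$, and its diagonal terms sum to zero. So $|\varphi_s(A_t)-\varphi(A_t)|\le2\eta$ for all $s$ and $t$. ∎

*Iteration.* Each $\varphi_s$ is dominated by a multiple of $\varphi$. Its representation is therefore quasi-equivalent to that of $\varphi$, so it is diffuse and has the same relaxing families. Starting from $\varphi_0=\omega$, we can iterate Lemma 2 and obtain a finitely branching tree of normal states.

At stage $n$, use the first $j_0+n$ families, a set $F\supset\{a_1,\dots,a_n\}$, and a number $\delta_n<\min(2^{-n}\varepsilon,1/n)$. The finitely many states of this stage lie in
$$
\mathcal G_n=\{\varphi:\ m_{a_j}(\varphi)<1/n\text{ for all }j\le n\},
$$
which is weak\* open by (P2).

Metrize the weak\* topology by $\sum_j2^{-j}|\varphi(a_j)-\varphi'(a_j)|$. Choose $\varrho_n>0$ such that the closed $\varrho_n$-balls about the states of stage $n$ lie in $\mathcal G_n$. By enlarging $F$ and reducing $\delta_n$, we arrange that every step at stage $n$ has length at most $2^{-n}\min(1,\varrho_1,\dots,\varrho_{n-1})$.

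The states $\varphi_n$ then converge uniformly over all branches. Each limit lies in $\bigcap_n\mathcal G_n$ and is pure by (P1). The set $S$ of limits is a continuous image of the compact space of branches, so it is compact.

Choose a branch with the transition probabilities $w_s$. Then $\varphi_n$ is a martingale, and its limit $\varphi$ is a sampling of $\omega$. Multiplying the bounds (ii) gives, for self-adjoint contractions $A$,
$$
\mathbb E\,e^{\lambda(\varphi(A)-\varphi_n(A))}\le e^{\lambda^24^{-n}\varepsilon^2/2}.
$$
The case $n=0$ gives (a) by Chernoff's bound. For general $n$, this estimate replaces (10), and (c) follows as in Theorem 1.

Finally, (iii) gives, on every branch and for $j\le j_0+n$,
$$
\sup_t|\varphi(A_t^{(j)})-\varphi_n(A_t^{(j)})|\le2^{-n}\varepsilon .
$$
Taking $n=0$ gives the uniform bound in (b). Since each $\varphi_n$ is normal, letting $t\to\infty$ and then $n\to\infty$ gives the limit in (b). ∎

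### Proof of Theorem 3

Let $\mu$ be the law of a sampling, and form the direct integral $\int^\oplus\pi_\varphi\,d\mu$. It contains $\pi$. The vectors $h(\varphi)\pi_\varphi(B)\Omega_\varphi$, with $h$ bounded and $B\in\mathcal A$, are total and define normal functionals of $\pi$. The direct integral is therefore quasi-equivalent to $\pi$.

Each $x\in\mathcal M$ thus acts as a decomposable operator $(x_\varphi)$, and any countable set of algebraic relations holds for almost every $\varphi$. By Kaplansky's theorem, $\langle\Omega_\varphi,x_\varphi\Omega_\varphi\rangle$ is an $L^2(\mu)$-limit of variables $\varphi(A)$ with $\|A\|\le\|x\|$. It suffices to find a contraction $x\in\mathcal M$ whose variance is bounded below independently of $\mu$.

If $\mathcal M$ has a central projection $z\ne0,1$, irreducibility forces $z_\varphi\in\{0,1\}$. The variance is then $\omega(z)(1-\omega(z))>0$.

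If $\mathcal M$ is a type I factor and $\omega$ is not pure, its density matrix has two eigenvalues $p_1,p_2>0$. Let $x_{ij}$, $i,j\in\{1,2\}$, be the matrix units of the corresponding eigenvectors. Since $x_{11}\pi(B)x_{11}$ is a multiple of $x_{11}$ for all $B$, irreducibility forces $(x_{11})_\varphi$ to have rank at most one.

The positive $2\times2$ matrix $N_{ij}=\langle\Omega_\varphi,(x_{ij})_\varphi\Omega_\varphi\rangle$ then also has rank at most one, so $\sum_{ij}|N_{ij}|^2=(\mathrm{Tr}N)^2$. The four variances sum to
$$
\mathbb E(\mathrm{Tr}N)^2-p_1^2-p_2^2\ge2p_1p_2 .
$$
One of them is at least $p_1p_2/2$. ∎

## Example

Consider the tunneling model of [4] for fermions with a finite band $\Delta$. The one-particle Hamiltonian is $h=h_0+v$ on $L^2(\Delta)\oplus L^2(\Delta)$. Here $h_0$ multiplies by the energy, and $v$ connects the two reservoirs through a kernel $g_{E,E'}$. We assume that $v$ is trace class and that $h$ has purely absolutely continuous spectrum. No smallness of $v$ is needed.

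The one-particle wave operators are then unitary, so scattering is complete. The particle current $I$ belongs to $\mathcal A$, and its NESS value is given by the Landauer–Büttiker formula [13].

In a basis of Legendre polynomials, each reservoir is a half-infinite chain with bounded nearest-neighbor hopping [26]. Interleave the two chains and apply the Jordan–Wigner transformation. Then $\mathcal A$ becomes a spin algebra on the half-line, and $\omega$ becomes the KMS state of a finite-range interaction. This KMS state is unique, hence a factor state [11]. Theorems 1 and 2 both apply.

Every state sampled as in the Corollary is a pure state of the two infinite reservoirs and satisfies
$$
\lim_{t\to\infty}\varphi(\alpha_t(I))=\frac1{2\pi}\int_\Delta dE\;\mathcal T(E)\,[f_L(E)-f_R(E)] . \tag{16}
$$
Here $\mathcal T$ is the full transmission probability and $f_L,f_R$ are the Fermi distributions. For the explicit states (4), the limit (16) holds in the mean, for any value of $L$. At lowest order $\mathcal T(E)=4\pi^2|g_{E,E}|^2$, which gives the current found in [4]. The Corollary also applies to the interacting junctions of [14], with the interacting NESS current on the right-hand side.

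## Summary

We have constructed typical states that are pure on the infinite system and whose mean is exactly the ensemble. The explicit shell sampling covers interacting lattice reservoirs in any single phase and serves all junctions at once. The adapted sampling covers every diffuse state, and each of its samples converges to any attracting NESS for which it was built. Among mixed states, diffuseness is necessary as well as sufficient.

Some limitations remain. Attraction of the NESS is a hypothesis on the ensemble, which we take from the literature in the examples. The sampling of Theorem 2 depends on the dynamics and is not explicit. We do not claim that the rate $L^{-1/2}$ in (5) is optimal; the variance on a finite energy shell is exponentially small. Finally, bosonic reservoirs and unbounded observables lie outside our assumptions.
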